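\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\par\vspace{5pt}\noindent\textbf{Step #1:} #2\par\nopagebreak\noindent\ignorespaces}

\title{Besicovitch's $\frac12$ problem and short networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Lellis, Glaudo, Massaccesi and Vittone showed, with the help of a computer, that a planar Borel set of finite length is countably rectifiable if its lower density exceeds $\frac7{10}$ almost everywhere. Wang and Zhao have since reached the optimal constant $\frac12$. We give a short and elementary proof of the planar theorem with the optimal constant. We take from Wang and Zhao an inequality for the mean width, which we reprove, and we use it to construct the covering curves directly, as limits of finite networks of bounded length.
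\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of a criterion for rectifiability that Besicovitch conjectured in 1928. Let $B_r(x)$ be the open disk of radius $r$ centered at $x$. The lower density of a set $E\subseteq\R^2$ at $x$ is
\[
\Theta^1_*(E,x):=\liminf_{r\downarrow0}\frac{\cH^1(E\cap B_r(x))}{2r}\,,
\]
and $E$ is \emph{countably $1$-rectifiable} if countably many Lipschitz curves cover $\cH^1$-almost all of it. Besicovitch's problem asks for the value of the following constant.

\begin{definition}
Call $\sigma$ \emph{sufficient} if every Borel set $E\subseteq\R^2$ with $\cH^1(E)<\infty$ and $\Theta^1_*(E,\cdot)\ge\sigma$ $\cH^1$-a.e.\ on $E$ is countably $1$-rectifiable. We write $\bar\sigma$ for the infimum of the sufficient numbers.
\end{definition}

The main theorem of De Lellis, Glaudo, Massaccesi and Vittone \cite[Theorem 1.3]{DGMV} is the bound $\bar\sigma\le0.7$. We prove it in the following sharp form.

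\begin{theorem}\label{t:main}
Let $E\subseteq\R^2$ be a Borel set such that $\cH^1(E)<\infty$ and $\Theta^1_*(E,x)>\frac12$ for $\cH^1$-a.e.\ $x\in E$. Then $E$ is countably $1$-rectifiable. In particular $\bar\sigma\le\frac12<0.7$.
\end{theorem}

Besicovitch posed the problem in \cite{B1} and obtained $\bar\sigma\le\frac34$ in \cite{B2}, while Dickinson \cite{Dickinson} verified on an example of Besicovitch that $\bar\sigma\ge\frac12$. Preiss and Ti\v{s}er \cite{PT} lowered the upper bound to $0.7318\ldots$, and Schechter to $0.7265\ldots$ (see \cite[Section 1]{DGMV}). The bound $0.7$ combines the reduction of \cite{PT} with a computer search through a large family of linear programs. Further numerical improvements, by Lin and by OpenAI Codex and Davis, are listed in \cite[Section 1]{WZ}. Finally, Wang and Zhao \cite{WZ} proved the conjecture, in every Hilbert space. Thus Theorem \ref{t:main} is their result, and the contribution of this note is a simpler proof of it.

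The argument of \cite{WZ} is the closest to ours, and we share its geometric core. Sets are measured by their mean width. An inequality \cite[Lemma 3.3]{WZ} shows that, in a finite family of sets lying close enough to each other, some members can be merged so that the total width drops. The density assumption is exploited through two disjoint disks centered at the ends of a diameter. These ideas are due to Wang and Zhao, and our Lemma \ref{l:merge} is their inequality with a shortened proof.

What changes is the passage from the inequality to rectifiability. Wang and Zhao argue by contradiction on a purely unrectifiable compact set $K\subseteq E$ which is doubling. Using locally flat Lipschitz functions, they split $K$ along small gaps near which $E\setminus K$ has negligible measure. In a separate argument they show that $E\setminus K$ has a definite amount of measure near every small gap. These two estimates occupy \cite[Sections 4 and 5]{WZ}, and we need neither.

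Instead, we let the drop in width \emph{pay for segments that join the merged sets}. We start from a fine cover of $K$ with bounded total width and we keep merging until one set is left. Each merger lowers the total width by a fixed multiple of the length of the new segments. Hence the final network has bounded length, however fine the initial cover was, and the Arzel\`a--Ascoli theorem produces a curve. No property of purely unrectifiable sets is used, and neither is the pair condition of \cite{PT}. The only results we quote from geometric measure theory are two textbook density theorems.

One further device is classical. We enclose the places where $E\setminus K$ is large in disks, and eventually replace these disks by their boundary circles, as in the proof of Besicovitch's bound $\frac34$ (see \cite[Chapter 3]{Falconer}). This step is planar, so we do not recover the Hilbert space theorem of \cite{WZ}.

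In Section \ref{s:reduction} we deduce Theorem \ref{t:main} from a covering statement, Proposition \ref{p:curve}. Section \ref{s:width} contains the inequality for the width, and Section \ref{s:proof} the proof of the proposition.

\section{Reduction to a covering statement}\label{s:reduction}

\subsection{Two density theorems}
The following facts hold for every Borel set $E\subseteq\R^2$ with $\cH^1(E)<\infty$; see \cite[Theorem 2.3 and Corollary 2.4]{Falconer}.
\begin{itemize}
\item[(D1)] For $\cH^1$-a.e.\ $x\in E$ and every $\eps>0$ there is $\delta>0$ such that $\cH^1(E\cap S)\le(1+\eps)\diam S$ for all compact sets $S\ni x$ with $\diam S<\delta$.
\item[(D2)] For $\cH^1$-a.e.\ $x\notin E$ we have $\cH^1(E\cap B_r(x))=o(r)$ as $r\downarrow0$.
\end{itemize}
In \cite{Falconer}, (D1) is stated for convex sets. This is equivalent, because $S$ and its convex hull have the same diameter.

\subsection{The covering statement}
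The curves are provided by the next proposition.

\begin{proposition}\label{p:curve}
Let $\mu$ be a finite Borel measure on $\R^2$, let $K\subseteq\R^2$ be a nonempty compact set, and let $\eps,\delta>0$. Assume that
\begin{itemize}
\item[(a)] $\mu(B_r(x))\ge(1+3\eps)r$ for all $x\in K$ and $0<r\le\delta$;
\item[(b)] $\mu(S)\le\diam S$ for all nonempty compact sets $S\subseteq K$.
\end{itemize}
Then there is a Lipschitz map $\gamma:[0,1]\to\R^2$ whose image contains
\[
G:=\{x\in K:\ \mu(B_{6r}(x)\setminus K)\le\eps r\ \text{ for all }0<r\le\delta\}\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\nu$ be the restriction of $\cH^1$ to $E$. For $\eps,\delta>0$, let $A(\eps,\delta)$ be the set of points $x\in\R^2$ such that
\begin{align*}
\nu(B_r(x))&\ge(1+\eps)(1+3\eps)r&&\text{for all }0<r\le\delta,\\
\nu(S)&\le(1+\eps)\diam(S\cup\{x\})&&\text{for all compact $S$ with }\diam(S\cup\{x\})<\delta.
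\end{align*}
This set is closed, because $B_r(x)\supseteq B_{r-|x-y|}(y)$ for $y$ near $x$ and $\diam(S\cup\{x\})$ is continuous in $x$. By the assumption and (D1), the sets $A(\eps,\delta)$ with $\eps,\delta$ rational cover almost all of $E$. It is therefore enough to show that each nonempty compact set $K\subseteq A(\eps,\delta)$ with $\diam K<\delta$ is countably $1$-rectifiable.

For every integer $n\ge1$, the measure $\mu:=\nu/(1+\eps)$ and the set $K$ satisfy (a) and (b) with parameters $\eps$ and $\delta/n$. By Proposition \ref{p:curve}, the corresponding set $G_n$ lies on a Lipschitz curve. By (D2), applied to $E\setminus K$, the sets $G_n$ cover almost all of $K$.
\end{proof}

\section{The width and the merging inequality}\label{s:width}

\subsection{The width}
A half-plane $H$ \emph{cuts} a set $S$ if $S$ meets both $H$ and its complement. We put $\chi_H(S):=1$ in this case and $\chi_H(S):=0$ otherwise. Let $H(\theta,t):=\{x:\ x\cdot(\cos\theta,\sin\theta)>t\}$. The \emph{width} of a nonempty compact set $S\subseteq\R^2$ is
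\[
W(S):=\frac12\int_0^\pi\!\int_\R\chi_{H(\theta,t)}(S)\,dt\,d\theta\,.
\]
The inner integral is the diameter of the projection of $S$ on the direction $(\cos\theta,\sin\theta)$. Since $\int_0^\pi|\cos\theta|\,d\theta=2$, we get
\begin{equation}\label{e:width}
W(\{x,y\})=|x-y|\qquad\text{and}\qquad 0\le W(S)\le\tfrac\pi2\diam S\,.
\end{equation}
A half-plane that cuts the union of two intersecting sets cuts one of them. Hence
\begin{equation}\label{e:subadd}
W(S\cup S')\le W(S)+W(S')\qquad\text{if }S\cap S'\neq\emptyset\,.
\end{equation}

\subsection{The merging inequality}
The next lemma is an integrated form of \cite[Lemma 3.3]{WZ}. The choice of a minimal subfamily is the same as there, while the case analysis is replaced by a single count.

\begin{lemma}\label{l:merge}
Let $\cQ$ be a finite family of at least two pairwise disjoint nonempty compact subsets of $\R^2$, and let $Q_0\in\cQ$. To each $Q\in\cQ\setminus\{Q_0\}$ assign two \emph{links}, that is, segments $[a_Q,a_Q^*]$ and $[b_Q,b_Q^*]$ which start at points $a_Q,b_Q\in Q$ and end at points $a_Q^*,b_Q^*\in(\bigcup\cQ)\setminus Q$. Set
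\[
\ell_Q:=|a_Q-a_Q^*|+|b_Q-b_Q^*|\,.
\]
Then there are a nonempty family $\cT\subseteq\cQ\setminus\{Q_0\}$ and a set $R\in\cQ\setminus\cT$ such that, with $U:=R\cup\bigcup\cT$, the following holds.
\begin{itemize}
\item[(i)] The links of the members of $\cT$ end in $U$, and they are the edges of a connected graph with vertex set $\cT\cup\{R\}$.
\item[(ii)] $\displaystyle W(U)\le W(R)+\sum_{Q\in\cT}\Big(W(Q)-\tfrac12|a_Q-b_Q|+\tfrac12\ell_Q\Big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the pairs $(\cT,R)$ such that $\emptyset\ne\cT\subseteq\cQ\setminus\{Q_0\}$, $R\in\cQ\setminus\cT$, and all links of members of $\cT$ end in $R\cup\bigcup\cT$. One such pair is $(\cQ\setminus\{Q_0\},Q_0)$. We choose one for which $\cT$ has the fewest members, and we claim:
\begin{itemize}
\item[($*$)] If $\emptyset\ne\cS\subseteq\cT$, then at least two of the $2\,\#\cS$ links of members of $\cS$ end outside $\bigcup\cS$.
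\end{itemize}
Suppose that at most one does. Pick $P\in\cS$ so that all links of the other members of $\cS$ end in $\bigcup\cS$. At least one link of $P$ also ends in $\bigcup\cS$, and it does not end in $P$. So $\cS\setminus\{P\}$ is nonempty, and the pair $(\cS\setminus\{P\},P)$ contradicts minimality.

Statement (i) follows, since a component of the graph not containing $R$ would violate ($*$). For (ii), fix a half-plane $H$ and write $\chi:=\chi_H$ and $\chi(x,y):=\chi_H(\{x,y\})$. For $Q\in\cT$ let
\[
w(Q):=2\chi(Q)-\chi(a_Q,b_Q)+\chi(a_Q,a_Q^*)+\chi(b_Q,b_Q^*)\ \ge\ 0\,.
\]
By \eqref{e:width}, (ii) is obtained by integrating over the half-planes $H(\theta,t)$ the inequality
\begin{equation}\label{e:pointwise}
2\chi(U)\le2\chi(R)+\sum_{Q\in\cT}w(Q)\,.
\end{equation}
To prove \eqref{e:pointwise} we may assume that $H$ cuts $U$ but not $R$. Let $V$ be whichever of $H$ and $\R^2\setminus H$ contains $R$. The family $\cS$ of the members of $\cT$ not contained in $V$ is nonempty. For $Q\in\cS$ we have
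\[
\mathbf 1_V(a_Q)+\mathbf 1_V(b_Q)\le2\chi(Q)-\chi(a_Q,b_Q)\,,
\]
because either the left-hand side vanishes, or $\chi(Q)=1$ and equality holds. Moreover $\mathbf 1_V(y)\le\mathbf 1_V(x)+\chi(x,y)$ for all $x,y$. Therefore
\[
\mathbf 1_V(a_Q^*)+\mathbf 1_V(b_Q^*)\le w(Q)\qquad\text{for all }Q\in\cS\,.
\]
Since $U\setminus\bigcup\cS\subseteq V$, ($*$) shows that the left-hand sides add up to at least $2$. This proves \eqref{e:pointwise}.
\end{proof}

\section{Proof of Proposition \ref{p:curve}}\label{s:proof}

For a finite family $\Sigma$ of closed segments, let $|\Sigma|$ be the sum of their lengths. Fix a finite set $N\subseteq K$ such that $\dist(x,N)\le\delta$ for all $x\in K$. Let $\Sigma_0$ consist of the segments $[x,y]$ with $x,y\in N$, and set
\[
C:=W(N)+5\pi\mu(\R^2)+\tfrac\eps2|\Sigma_0|\,.
\]
Given $0<\eta<\delta$, we will construct a connected network that passes within $5\eta$ of every point of $G$ and whose length is bounded independently of $\eta$.

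\step{1}{Covering the bad disks.}
Call a disk $B_r(x)$ with $x\in K$ and $\eta\le r\le\delta$ \emph{bad} if
\[
r=\eta\qquad\text{or}\qquad\mu(B_r(x)\setminus K)>\eps r\,.
\]
We select bad disks $B_{r_j}(x_j)$ as in Vitali's covering lemma. At each stage we look at the bad disks disjoint from those already selected, and we take one whose radius is at least half the supremum of their radii. By (a) and disjointness,
\begin{equation}\label{e:radii}
\sum_j r_j\le\mu(\R^2)\,.
\end{equation}
As $r_j\ge\eta$, the selection stops after finitely many stages. Let $D_j$ be the closure of $B_{5r_j}(x_j)$. Every bad disk $B_r(x)$ meets a selected one, and the first one it meets has $r_j\ge r/2$. Hence \emph{the closure of every bad disk is contained in some $D_j$}. In particular the disks $D_j$ cover $K$.

If $x\in G\cap D_j$, then $B_{r_j}(x_j)\subseteq B_{6r_j}(x)$, and so $\mu(B_{r_j}(x_j)\setminus K)\le\eps r_j$. Since $B_{r_j}(x_j)$ is bad, we conclude that
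\begin{equation}\label{e:small}
r_j=\eta\qquad\text{whenever }D_j\cap G\ne\emptyset\,.
\end{equation}

\step{2}{A minimal configuration.}
A \emph{configuration} consists of a finite family $\cQ$ of nonempty compact subsets of $K$, called \emph{clusters}, and a finite family $\Sigma$ of segments with endpoints in $K$, such that
\begin{itemize}
\item[(C1)] each of the sets $N$ and $K\cap D_j$ is contained in some cluster;
\item[(C2)] each cluster lies in a single connected component of $Y:=\bigcup_jD_j\cup\bigcup\Sigma$;
\item[(C3)] $\sum_{Q\in\cQ}W(Q)+\frac\eps2|\Sigma|\le C$.
\end{itemize}
By \eqref{e:width} and \eqref{e:radii}, the sets $N$ and $K\cap D_j$ form a configuration together with $\Sigma_0$. We fix a configuration $(\cQ,\Sigma)$ with the least number of clusters. The clusters cover $K$ by (C1). They are pairwise disjoint, since by \eqref{e:subadd} two intersecting clusters could be replaced by their union.

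We claim that there is only one cluster. In Steps 3 and 4 we assume the contrary, and we denote by $Q_0$ the cluster containing $N$.

\step{3}{Every cluster $Q\neq Q_0$ has two short links.}
For $x\in Q$, let $x^*$ be a nearest point to $x$ in the compact set $K\setminus Q$, and put $\rho(x):=|x-x^*|$. Then $0<\rho(x)\le\delta$, because $N\subseteq K\setminus Q$.

The points $x$ and $x^*$ belong to different clusters. By (C1) and Step 1, they cannot both lie in the closure of a bad disk. Hence $\rho(x)>\eta$ and $B_{\rho(x)}(x)$ is not bad. Since $K\cap B_{\rho(x)}(x)\subseteq Q$, this gives $\mu(B_{\rho(x)}(x)\setminus Q)\le\eps\rho(x)$. Together with (a), we obtain
\begin{equation}\label{e:mass}
\mu(Q\cap B_r(x))\ge(1+3\eps)r-\eps\rho(x)\qquad\text{for all }0<r\le\rho(x)\,.
\end{equation}
Let $d:=\diam Q$. Taking $r=\rho(x)$ and using (b), we find $\rho(x)\le\mu(Q)\le d$.

Now choose $a,b\in Q$ with $|a-b|=d$ (see Figure \ref{f:links}), and set
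\[
\ell:=\rho(a)+\rho(b)\,,\qquad s:=\min\{\ell,d\}\,.
\]
We have just seen that $\ell\le2d$, so $0<\ell\le2s$. The disks centered at $a$ and $b$ with radii $s\rho(a)/\ell$ and $s\rho(b)/\ell$ are disjoint. Applying \eqref{e:mass} to both, we get
\[
d\ge\mu(Q)\ge(1+3\eps)s-\eps\ell\ge(1+\eps)s\,.
\]
Thus $s<d$, which forces $s=\ell$. We assign to $Q$ the links $[a,a^*]$ and $[b,b^*]$. In the notation of Lemma \ref{l:merge}, we have shown that
\begin{equation}\label{e:gain}
|a_Q-b_Q|\ge(1+\eps)\ell_Q\,.
\end{equation}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,0) ellipse (2.5 and 0.6);
\fill[gray!25] (-4.3,0) circle (0.6);
\fill[gray!25] (4.18,1.26) circle (0.6);
\draw[dashed] (-2.5,0) circle (1.2);
\draw[dashed] (2.5,0) circle (1.5);
\draw[very thick] (-2.5,0)--(-3.7,0);
\draw[very thick] (2.5,0)--(3.7,0.9);
\fill (-2.5,0) circle (2pt) node[right] {$a$};
\fill (2.5,0) circle (2pt) node[left] {$b$};
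\fill (-3.7,0) circle (2pt) node[left] {$a^*$};
\fill (3.7,0.9) circle (2pt) node[above right] {$b^*$};
\node at (0,0) {$Q$};
\end{tikzpicture}
\caption{A cluster $Q$ and its two links. The dashed disks meet no other cluster, and most of their mass belongs to $Q$.}\label{f:links}
\end{figure}

\step{4}{The width pays for the links.}
Let $\cT$, $R$ and $U$ be given by Lemma \ref{l:merge}. We replace $R$ and the members of $\cT$ by the single cluster $U$, and we add to $\Sigma$ the links of the members of $\cT$. Condition (C1) still holds, and so does (C2), by part (i) of the lemma. By part (ii) and \eqref{e:gain},
\[
W(U)+\frac\eps2\sum_{Q\in\cT}\ell_Q\le W(R)+\sum_{Q\in\cT}W(Q)\,,
\]
so (C3) holds as well. The new configuration has fewer clusters, a contradiction. This proves the claim of Step 2.

\step{5}{From the network to a curve.}
We now know that $\cQ=\{K\}$. Every disk $D_j$ and every segment of $\Sigma$ meets $K$, so $Y$ is connected by (C2). Moreover $|\Sigma|\le2C/\eps$ by (C3).

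Among these disks and segments, keep only those that are maximal under inclusion. Their union is still $Y$. Let $\Gamma_\eta$ be the union of their boundaries, a segment being its own boundary. If two disks or segments intersect and neither contains the other, then their boundaries intersect. As each boundary is connected, $\Gamma_\eta$ is connected too. By \eqref{e:radii},
\[
\cH^1(\Gamma_\eta)\le L:=10\pi\mu(\R^2)+\frac{2C}\eps\,,
\]
and $L$ does not depend on $\eta$. Every $x\in G$ lies in one of the disks that we kept, and by \eqref{e:small} this disk has radius $5\eta$. Hence $\dist(x,\Gamma_\eta)\le5\eta$.

The set $\Gamma_\eta$ is a finite connected graph whose edges are segments and circular arcs. Running through each edge twice, we obtain a $2L$-Lipschitz map $\gamma_\eta:[0,1]\to\R^2$ with image $\Gamma_\eta$. All these images lie within distance $5\delta$ of the convex hull of $K$. By the Arzel\`a--Ascoli theorem, $\gamma_\eta$ converges uniformly to a Lipschitz map $\gamma$ along some sequence $\eta\downarrow0$. The compact set $\gamma([0,1])$ is at distance zero from every point of $G$, and therefore contains $G$. \qed

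\end{document}
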